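# Stable Kink Crossing and a Ladder of Quantized Chimera Velocities in a Chain of Interacting Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transport of a chimera pattern by kinks in a damped dc-driven Frenkel–Kontorova ring whose particles carry phase oscillators. Simulations have indicated that the number of kink pairs selects the transport velocity. We prove this quantization for the chain and derive its law. For every even number $N\ge4$ of particles there is an open set of parameters at which attracting periodic motions with $M$ kink pairs coexist for all $1\le M\le N/4$. The kinks cross forever, no symmetry is required, and the velocity is proportional to $M/(N-2M)$ up to an arbitrarily small relative error. Displacing $M$ particles by one substrate period selects the $M$th level. A chimera follows this motion, with an explicit bound on its slip that holds throughout its lifetime.

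## 1. Introduction

Ensembles of particles that both move and oscillate connect the physics of active matter with the theory of synchronization [1]. Among their most interesting regimes are chimera states, in which a coherent and an incoherent group share one ring of identical oscillators [2,3]. On a finite ring of immobile oscillators a chimera wanders irregularly and eventually collapses [4,5]. Directed motion can be produced by an asymmetric coupling kernel [6] or by modulating the frequencies [7].

Bolotov, Smirnov, Kostin and Osipov [8] proposed a mechanical route. They placed the oscillators on a Frenkel–Kontorova (FK) chain and observed numerically that counterpropagating kinks carry the chimera along. The velocity was nearly proportional to the number $M$ of kink pairs, up to a critical number beyond which kinks annihilated.

The mechanical part of this effect is known in Josephson systems as zero-field steps [9], and it has been studied in discrete rings by experiment, simulation and approximate theory [10,11]. Rigorous results are more limited. Katriel [12] proved that travelling waves exist, leaving their stability open. Baesens and MacKay [13] showed that, at sufficiently strong damping, sliding cannot coexist with pinned states. We know of no proof that kink–antikink pairs in the sinusoidal chain survive indefinitely repeated collisions, or that they give coexisting stable velocities.

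In this work, we give such a proof. In an open region of parameters the chain has $\lfloor N/4\rfloor$ separated velocity levels, located at

$$
v_M=\frac{2M}{N-2M}\,\frac{\sqrt{2\psi(\gamma+\chi a-\psi)}}{\lambda},\qquad 1\le M\le \frac N4, \tag{1}
$$

in the notation of Sec. 2. For the ring of 256 particles used in [8], this gives 64 levels at one set of parameters. The law is linear for $M\ll N$, and it also gives the deviation from linearity at finite kink density. Our parameter region differs from the one simulated in [8].

Several ingredients come from earlier work. Argentina, Coullet and Mahadevan [14] related the survival of colliding waves to a homoclinic bifurcation. We work near the saddle-node loop of the driven pendulum [15,16], whose standard local model is the quadratic integrate-and-fire unit with reset [17]. Carpio and Bonilla [18] described discrete fronts near depinning through a single active site. What we add is an invariant family of multikink patterns, and a proof that collisions synchronize the kinks and thereby stabilize these patterns.

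## 2. Model

Following [8], we consider

$$
\mu\ddot x_n+\lambda\dot x_n+\psi\sin\frac{2\pi x_n}{a}=\gamma+\chi(x_{n-1}-2x_n+x_{n+1}),\qquad x_{n+N}=x_n+L, \tag{2}
$$

$$
\dot\varphi_n=\frac KN\sum_{m=1}^N G(x_m-x_n)\sin(\varphi_m-\varphi_n-\alpha). \tag{3}
$$

Here $\mu$ is the mass, $\lambda$ the friction, $\psi$ the amplitude of the substrate force, $\gamma$ the dc force and $\chi$ the elastic constant. The substrate period is $a=L/(QN)$, where $Q\ge1$ is the integer number of wells per particle. The kernel is $L$-periodic, with

$$
G(x)=\frac{\kappa\cosh\kappa(x-L/2)}{2\sinh(\kappa L/2)},\qquad 0\le x\le L .
$$

The equations of [8] correspond to $Q=1$ and $K=N$. We write $u_n$ for the displacement of particle $n$ from the equidistant stable equilibrium, and $\bar u$ for the mean of the $u_n$.

### 2.1. Particle motion near the depinning force

We assume $\gamma<\psi<\gamma+\chi a$ and define positive parameters $\beta,\varepsilon,\omega,\Omega$ by

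$$
\beta=\lambda\sqrt{\frac{a}{2\pi\mu\psi}},\qquad \varepsilon^2=2\Big(1-\frac\gamma\psi\Big),\qquad 1+\omega^2=\frac{\chi a}{\psi-\gamma},\qquad \Omega^2=\frac{2\pi\psi}{\mu a}.
$$

Put $x_n=nL/N+a/4+ay_n/2\pi$, and let a prime denote differentiation in the fast time $\Omega t$. Equation (2) becomes

$$
y_n''+\beta y_n'=1-\cos y_n+\frac{\varepsilon^2}{2}J_n,\qquad J_n=-1+\frac{1+\omega^2}{2\pi}(y_{n-1}-2y_n+y_{n+1}). \tag{4}
$$

For $J=0$, the points $(y,y')=(2\pi k,0)$ are saddle-nodes with eigenvalues $0$ and $-\beta$. We use the reduction theorem [19, Ch. 5]. It provides local coordinates of any finite smoothness, jointly in $\beta$, in which the center manifold is $z=0$ and the equation for $w$ does not involve $z$. To first order, $w=y-2\pi k+y'/\beta$ and $z=y'$. With $J$ restored,

$$
w'=f(w)+\frac{\varepsilon^2}{2\beta}A(w,z)J,\qquad z'=-B(w,z)z+O(\varepsilon^2)J, \tag{5}
$$

where $f=w^2/2\beta+O(w^3)$, $A(0,0)=1$ and $B(0,0)=\beta$. We fix a small $\rho$ and call $|w|,|z|\le\rho$ the $k$th *box*.

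Let $\Gamma$ be the orbit with $J=0$ that leaves box $0$ along $z=0$, $w>0$. It has $y'>0$ while $0<y<2\pi$. So it either tends to $(2\pi,0)$ or *overshoots*, that is, passes $y=2\pi$.

If it does not overshoot, the energy balance gives $2\pi=\beta\int_0^{2\pi}y'\,dy\le4\pi^{3/2}\beta$. Hence it overshoots for small $\beta$. For $\beta\ge2$ it does not, because it cannot cross the line $y'=\beta(2\pi-y)/2$. Let $\beta_c$ be the supremum of the overshooting values; its known numerical value is about $1.19$.

Overshooting is an open condition on $\beta$. So is reaching the interior of box $1$ with $w<0$. The two exclude each other, because $y+y'/\beta$ never decreases. At $\beta_c$, therefore, $\Gamma$ arrives along $w=0$. This is the saddle-node loop [15,16].

For $\beta$ near $\beta_c$, let $h(\beta)$ be the value of $w$ at which $\Gamma$ enters box $1$ through $z=\rho$. The function $h$ is continuous, vanishes at $\beta_c$, and is positive at overshooting values. Consequently, for every small $\varepsilon$, the condition

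$$
1.05<r<1.1,\qquad r=h(\beta)/\varepsilon, \tag{6}
$$

defines a nonempty open set of $\beta$ near $\beta_c$.

### 2.2. Phase dynamics and chimera position

In [8] the chimera is located at the particle with the largest mean field, a position that can jump. We use a continuous substitute:

$$
H_n=\frac1N\sum_m G\Big(\frac{(m-n)L}{N}\Big)e^{i\varphi_m},\qquad Z(\varphi)=\frac1N\sum_n|H_n|^2e^{2\pi in/N},\qquad x_{\rm ch}=\bar u+\frac{L}{2\pi}\arg Z .
$$

The argument is followed continuously in time. It marks the center of the coherent group among the particle indices. The *contrast* $|Z|$ measures how pronounced the pattern is, and it vanishes at complete synchrony.

## 3. Kink motion as a sequence of jumps

Let $k_n$ be the box that particle $n$ occupies or has last left. Put $V_n=w_n/\varepsilon$ and introduce the slow time $s=\varepsilon\Omega t/2\beta$. In this section and the next, a dot means $d/ds$. We compare (4) with the jump system

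$$
\dot V_n=V_n^2+I_n,\qquad I_n=-1+(1+\omega^2)D_n,\qquad D_n=k_{n-1}-2k_n+k_{n+1}. \tag{7}
$$

When $V_n$ reaches $+\infty$, the particle *jumps*: $k_n$ increases by one and $V_n$ restarts from $r$.

A variation $\xi_n=\delta V_n$ of a solution of (7) obeys $\dot\xi_n=2V_n\xi_n$ between jumps. If the jump of $n$ is delayed by $\theta_n$, then $\xi_n=-\theta_n\dot V_n$ on both sides of that jump, and $\xi_{n\pm1}$ changes by $-(1+\omega^2)\theta_n$.

**Lemma 1.** *Fix $N$, $\omega$ and a bounded slow-time interval. Take solutions of (4) with $\varepsilon\to0$, fixed $k_n(0)$, convergent $r$ and $V_n(0)$, and $|z_n(0)|\le\varepsilon$. Suppose that the limiting solution of (7) has finitely many jumps and that neighbors never jump simultaneously. Then the jump times converge. Moreover, uniformly away from these times and from $s=0$:*

*(a) $V_n$ converges to the solution of (7), and $z_n=O(\varepsilon^2)$;*

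*(b) if the variations $\xi_n=\delta V_n$ and $\zeta_n=\delta z_n/\varepsilon$ converge at $s=0$, then $\xi_n$ converges to the corresponding variation of (7), and $\zeta_n\to0$.*

*Proof.* (a) In a box, $z_n$ decays to $O(\varepsilon^2)$ at a rate of order one in fast time. Reaching the exit $w=\rho$ takes a slow time bounded below, so a particle leaves within $O(\varepsilon^2)$ of $\Gamma$. Its flight to the next box takes a bounded fast time. By Gronwall's inequality it arrives with $w=h(\beta)+O(\varepsilon^2)$, that is, with $V=r+O(\varepsilon)$.

In a box, (5) shows that $W_n=\arctan V_n$ satisfies

$$
\dot W_n=\sin^2W_n+I_n\cos^2W_n+e_n,\qquad |e_n|\le C\sum_{|m-n|\le1}\big(|y_m-2\pi k_m|+|y_m'|\big).
$$

The integral of this bound over slow time is $O(\varepsilon\ln(1/\varepsilon))$. Indeed, the flights and the decay of $z$ take a slow time $O(\varepsilon)$, while at large $V$ we have $\int w\,ds\le C\varepsilon\int dV/V$.

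Exits occur at $W_n=\pi/2-O(\varepsilon)$, and (7) gives $\dot W_n=1$ at $\pi/2$ for every $I_n$. A small error in $W_n$ thus causes a small error in the jump time, which alters the inputs only during a short interval. Gronwall's inequality and induction over the jump times prove (a).

(b) In a box, the variational equations are

$$
\begin{aligned}
\dot\xi_n&=2V_n(1+O(w_n))\,\xi_n+A\,\delta J_n+O(\varepsilon)(|\xi_n|+|\zeta_n|),\\
\zeta_n'&=-\hat B\zeta_n+O(|z_n|+\varepsilon^2)\,\xi_n+O(\varepsilon)\,\delta J_n,\qquad \hat B\ge\beta/2 .
\end{aligned} \tag{8}
$$

Between jumps, $\delta J_n=O(\varepsilon)\max_m(|\xi_m|+|\zeta_m|)$, and the claim follows directly.

Now take a short window around one jump time of (7), so short that the jumping particles have $V_n>2$ from its start until they exit. For each jumping $n$, choose $\theta_n$ so that the corrected variation $\tilde\delta=\delta+\theta_n\,d/ds$ has $\tilde\xi_n=0$ at the exit. It also solves the variational equations, since (4) is autonomous.

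Let $\mathcal N$ be the maximum over the window of the $|\theta_n|$, of $|\xi_m|+|\zeta_m|$ for the non-jumping particles, and of $|\tilde\delta(y_n,y_n')|/\varepsilon$ for the jumping ones. The neighbors of $n$ do not jump, and their $\dot V$ and $\dot z/\varepsilon$ are bounded. Hence $\tilde\delta J_n=O(\varepsilon)\mathcal N$.

Before the exit, the first equation in (8) contracts backward in time, so $\tilde\xi_n=O(\varepsilon)\mathcal N$. The second gives $\tilde\zeta_n=O(\varepsilon^2)\mathcal N$ at the exit, and the flight preserves this order. Afterward $V_n$ is bounded, so $\tilde\xi_n$ and $\tilde\zeta_n$ remain $O(\varepsilon)\mathcal N$. Therefore

$$
\xi_n=-\theta_n\dot V_n+O(\varepsilon)\mathcal N\ \text{ at both ends of the window},\qquad \delta y_n=-\theta_n\dot y_n+O(\varepsilon)\mathcal N\ \text{ throughout}.
$$

The measure $\dot y_n\,ds$ has bounded total variation and concentrates at the jump time with mass $2\pi$. In Eq. (8) for a neighbor, it changes $\xi$ by $-(1+\omega^2)\theta_n+o(1)\mathcal N$. It also adds to $\zeta$ a term $O(\theta_n)$, which then decays.

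Together these estimates bound $\mathcal N$ by a constant times the variation at the start of the window, plus $o(1)\mathcal N$. So $\mathcal N$ is bounded, and the limit obeys the variation rules of (7). ∎

## 4. Velocity quantization in the presence of multiple kink pairs

We describe the chain by the cyclic word of its strains $k_{n+1}-k_n$. The letter $-$ (strain $-1$) is a kink, and $+$ (strain $1$) is an antikink. A word is *admissible* if it has the form

$$
X_1\,00\,X_2\,00\cdots X_P\,00,\qquad X_j\in\{\text{empty},\ -,\ +,\ {+-}\}, \tag{9}
$$

with $M\ge1$ signs of each kind. Thus $2P=N-2M$.

For example, choose $M$ particles whose index distances around the ring are even and at least $4$, and move each into the next well. The resulting word is admissible. For even $N$, this is possible for every $M\le N/4$.

**Theorem 1.** *Let $N\ge4$ be even. There is $\omega_0>0$, and for each $\omega<\omega_0$ there is $\varepsilon_0>0$, such that the following holds whenever $\varepsilon<\varepsilon_0$ and (6) is satisfied.*

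*For every admissible word with $M$ kink pairs, the chain released from rest at $u_n=ak_n$ converges to an exponentially orbitally stable motion with*

$$
x_n(t+t_*)=x_n(t)+2Ma .
$$

*Its $M$ kinks and $M$ antikinks cross one another forever. Throughout the open basin of this motion, every particle has exactly the mean velocity $v=2Ma/t_*$, and*

$$
|v/v_M-1|\le2\omega . \tag{10}
$$

*The intervals (10) for different $M$ are disjoint.*

There are finitely many such orbits, and they are hyperbolic. They therefore persist on an open set of the parameters in (2).

### 4.1. One step of the kink pattern

Put $\bar\tau=\pi/\omega$ and $\tau_0=(\pi-\arctan\omega)/\omega$, so that $\bar\tau-1\le\tau_0\le\bar\tau$. We assume $\bar\tau\ge100N$ throughout.

Each particle sits between two letters, and $D_n$ is the right letter minus the left one. In an admissible word, the particles at $(-,0)$ and $(0,+)$ have $D_n=1$. We call them *active*; there is one for each sign. An active particle follows $V=\omega\cot\omega(T-s)$, and we call its scheduled jump time $T$ the *clock* of that sign. Starting from $V=-1$, it needs the time $\tau_0$ to jump.

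All other particles have $D_n\in\{0,-1,-2\}$ and are *passive*. For them the interval $[-2,-1/2]$ is invariant. In it, $V_n$ relaxes to the rest value $-\sqrt{-I_n}$ at a rate of at least one.

A state at time $s$ is *ready* if its word is admissible, its passive variables lie in $[-2,-1/2]$, and its clocks lie in $s+[\bar\tau/3,\,0.7\bar\tau]$ and differ by at most $\bar\tau/4$.

**Lemma 2.** *Let $1.05\le r\le1.1$, and start (7) from a ready state at time $s$. By the time $s+\tau_0$, each $-$ has passed one zero to the right and each $+$ one zero to the left. A $-$ and a $+$ that enter the same gap between zeros exchange places; we say that they collide. The new word is admissible, and neighbors have not jumped simultaneously.*

*Up to errors that are $O(e^{-c_0/\omega})$ together with their first derivatives, where $c_0>0$, the following hold:*

*(a) the passive variables end at their rest values;*

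*(b) a sign that does not collide has the new clock $T^+=T+\tau_0$;*

*(c) a colliding pair has new clocks with $0\le T_i^+-\max(T_1,T_2)-\tau_0\le6$, and the matrix $\partial T_i^+/\partial T_j$ has row sums $1$ and entries at least $\omega^2/2$.*

*Proof.* Call the particle inside each pair $00$ in (9) a *center*. Every active particle is adjacent to exactly one center. We will see that the jumps around a center act as follows:

$$
-00\to0{-}0,\qquad 00+\to0{+}0,\qquad -00+\ \to\ 0{-}{+}0\ \to\ 0000\ \to\ 0{+}{-}0 . \tag{11}
$$

A particle that is neither active nor a center sees only an adjacent sign turn into $0$. It keeps $D\le0$ and does not jump. The groups in (11) can thus be treated separately. The new blocks appear inside the old pairs of zeros, and the zeros pair up again across the old blocks. The new word is therefore admissible.

Before the first jump, each center relaxes for a time at least $\bar\tau/3$. So it has $V=-1$ up to an error of the allowed size. The formulas below depend smoothly on this value, with bounded derivatives, and we take it to be $-1$.

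*No collision.* One neighbor of the center jumps at time $T$. That neighbor then has $D=-1$ and decays from $r<\sqrt2$ to its rest value. The center becomes active, with clock $T+\tau_0$. This proves (b).

*Collision: the center.* Let $T_1\le T_2$ be the jump times of its two neighbors, and put $\ell=T_2-T_1\le\bar\tau/4$. At time $T_2$ the center has

$$
V=U=-\omega\cot(\omega\ell+\arctan\omega)\in[-1,0).
$$

Its input is now $\nu^2=1+2\omega^2$, so it jumps at the time

$$
g=T_2+\frac1\nu\Big(\frac\pi2-\arctan\frac U\nu\Big),\qquad \frac{\pi}{2\nu}\le g-T_2\le\frac{3\pi}4 .
$$

Differentiation gives

$$
\partial_1g=\frac{U^2+\omega^2}{U^2+\nu^2}\in\Big[\frac{\omega^2}{\nu^2},\frac12\Big],\qquad \partial_2g=1-\partial_1g .
$$

Both derivatives equal $1/2$ at $\ell=0$, so $g$ is $C^1$ across $T_1=T_2$. Also,

$$
U^2+\omega^2=\frac{\omega^2}{\sin^2(\omega\ell+\arctan\omega)}\ge\frac1{(1+\ell)^{2}}\ge e^{-2\ell}.
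$$

With $\ell_i=T_2-T_i$, we obtain

$$
\partial_ig\ge e^{-2\ell_i}/2.1,\qquad i=1,2. \tag{12}
$$

After this jump the word is locally $0000$, so the center has $I=-1$. It restarts from $r>1$, above its threshold, and therefore jumps a second time after a delay $\tau_r=\operatorname{arcoth}r$. Here $\tau_r<1.86$ and $e^{-2\tau_r}=(r-1)/(r+1)\le1/21$. This second jump recreates the pair. The center then has $D=-2$ and relaxes.

*Collision: the neighbors.* Put $\Lambda=\sqrt{2+\omega^2}$. Between the times $T_i$ and $g$, neighbor $i$ follows

$$
V=\Lambda\tanh\big(\operatorname{artanh}(r/\Lambda)-\Lambda(s-T_i)\big).
$$

We have $\operatorname{artanh}(r/\Lambda)<1.04$ and $\Lambda\pi/2\nu>2.22$. At time $g$, the argument of $\tanh$ is thus below $-1.18-\sqrt2\,\ell_i$. It follows that $-\Lambda<V<-1$ and $|\dot V|\le e^{-2\ell_i}$ at that time.

During the next interval $\tau_r$ the input is $-1$. The variable $V$ stays in $(-\Lambda,-1)$, and its variations shrink by a factor of at least $21$. The neighbor then becomes active. Its remaining time to jump lies in $[\tau_0,\bar\tau]$, and the derivative of that time with respect to $V$ is $-1/(V^2+\omega^2)$. Hence its clock is

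$$
T_i^+=g+\tau_r+F(g-T_i),\qquad \tau_0\le F\le\tau_0+1,\qquad 0\le F_i'\le e^{-2\ell_i}/21,
$$

where $F_i'$ is the derivative of $F$ at $g-T_i$. This gives the bounds on $T_i^+$ in (c). Furthermore,

$$
\frac{\partial T_i^+}{\partial T_j}=(1+F_i')\,\partial_jg-F_i'\,\delta_{ij}.
$$

The row sums are $1$. By (12), $F_i'\le\partial_ig/10$, so every entry is at least $0.9\,\omega^2/\nu^2\ge\omega^2/2$.

Finally, all jumps are over by $s+0.7\bar\tau+5$. This leaves at least $\bar\tau/4$ for relaxation, which proves (a). ∎

### 4.2. Proof of Theorem 1

Mark one sign, and take as a Poincaré section the states in which its active particle has $V=0$. Its clock is then $s+\bar\tau/2$. As coordinates we use the clock differences and the passive variables.

For a vector of clocks, write $\operatorname{osc}T=\max T-\min T$. Let $\mathcal D$ be the compact convex set on which $\operatorname{osc}T\le\bar\tau/8$ and the passive variables lie in $[-2,-1/2]$. We first follow (7) from $\mathcal D$ through $2P$ steps, omitting the exponentially small errors.

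*The word returns.* Each step raises the earliest clock by at least $\tau_0$ and the latest by at most $\tau_0+6$. After $j\le2P$ steps the clocks lie in

$$
s+j\tau_0+[\,3\bar\tau/8,\ 5\bar\tau/8+6N\,],
$$

and they differ by at most $\bar\tau/8+6N$. So the state is again ready, and Lemma 2 applies at every step.

In $2P$ steps, each sign passes all $2P$ zeros once and each of the $M$ opposite signs twice. It thus advances by $2P+2M=N$ positions. The word returns to its place, and every $k_n$ has increased by $2M$.

*The clocks contract.* Every kink collides with every antikink once in the first $P$ steps and once in the last $P$ steps. Any initial clock is therefore connected to any final clock by a chain of collisions. This has two consequences.

First, all final clocks lie in $\max T+2P\tau_0+[0,6N]$. Their oscillation is at most $6N<\bar\tau/8$.

Second, the Jacobian of the clock map is a stochastic matrix with all entries at least $p=(\omega^2/2)^N$. Such a matrix contracts $\operatorname{osc}$ by the factor $1-p$. To see this, subtract $p$ from one column, which shifts all outputs equally and leaves nonnegative rows with sum $1-p$.

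For small $\omega$, the omitted errors $O(e^{-c_0/\omega})$ are much smaller than $p$. The return map of (7) therefore sends $\mathcal D$ into its interior. In the norm $\operatorname{osc}\delta T+\max|\delta V_{\rm passive}|$, its derivative is at most $1-p/2$.

*Passage to the FK chain.* Fix $\omega$. Add the coordinates $z_n/\varepsilon\in[-1,1]$ to $\mathcal D$, and add $\max|\delta z_n|/\varepsilon$ to the norm. The section is crossed transversally, since $\dot V=\omega^2$ there in the limit. Part (b) of Lemma 1, applied to the variation $d/ds$ from a small positive time, also gives $\dot z_n/\varepsilon\to0$ at the return.

Lemma 1 now shows that the return map of (4) and its derivative approach those of (7), with zero $z$-components. This holds along every sequence $\varepsilon\to0$ with convergent initial points and convergent $r$, and hence uniformly, by compactness.

For small $\varepsilon$, the true return map is thus a contraction of a convex set into its interior. Its fixed point is the required exponentially stable orbit, and all solutions from this set follow the sequence (11) forever.

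A chain released from rest at $u_n=ak_n$ has $V_n=-1+o(1)$ and $z_n=O(\varepsilon^2)$. Its clocks all tend to $\tau_0$, so it reaches the interior of the set just constructed. There are finitely many words, so $\omega_0$ and $\varepsilon_0$ can be chosen for all of them at once.

*The velocity.* On the periodic orbit, all clocks advance by the same slow time $S$ per period. By Lemma 2, $S/2P$ lies in $[\bar\tau-1,\bar\tau+6]$, up to errors that are arbitrarily small. The slow time $\bar\tau$ corresponds to the physical time

$$
\frac{2\beta}{\varepsilon\Omega}\cdot\frac\pi\omega=\frac{\lambda a}{\sqrt{2\psi(\gamma+\chi a-\psi)}} .
$$

Since $2P=N-2M$ and $6/\pi<2$, we obtain (10). Finally, $v_{M+1}/v_M>1+4/N$, while $\omega\le\pi/(100N)$. So the intervals are disjoint. ∎

## 5. Kink-driven chimera motion

We return to physical time. Let the positions follow one of the solutions released from rest in Theorem 1, with limiting velocity $v$. Exponential convergence gives

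$$
|\bar u(t)-\bar u(0)-vt|\le C_1a\qquad(t\ge0), \tag{13}
$$

where $C_1$ depends only on $\beta,\varepsilon,\omega$ and the word. Every word in (11) is part of a cyclic word with at most $M$ signs of each kind. Hence $|u_n-u_m|\le(M+2)a$ at all times.

Let $\varphi^0$ solve (3) for immobile equidistant particles, with the same initial phases as $\varphi$. Denote the displacements of the two patterns during $[0,t]$ by $\Delta x_{\rm ch}$ and $\Delta x^0_{\rm ch}$, and put $G_0=\max G$.

**Theorem 2.** *(a) For all $t\ge0$,*

$$
\max_n|\varphi_n-\varphi_n^0|\le E(t)=\tfrac12\kappa(M+2)a\,\big(e^{2KG_0t}-1\big).
$$

*If $|Z(\varphi^0)|\ge c>2G_0^2E(t)$ on $[0,t]$, then*

$$
|\Delta x_{\rm ch}-vt-\Delta x^0_{\rm ch}|\le C_1a+\frac{LG_0^2E(t)}{2c}.
$$

*(b) If $|Z(\varphi)|\ge c>0$ on an interval $[0,t]$ of any length, then*

$$
\Big|\frac{\Delta x_{\rm ch}}{t}-v\Big|\le\frac{C_1a}{t}+\frac{KLG_0^3}{\pi c}.
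$$

*Proof.* The kernel has Lipschitz constant $\kappa^2/2$, and $G_0\ge\kappa/2$. Subtracting the two phase equations shows that $q=\max_n|\varphi_n-\varphi_n^0|$ satisfies

$$
\frac{dq}{dt}\le\frac{K\kappa^2}{2}(M+2)a+2KG_0\,q
$$

almost everywhere. Gronwall's inequality gives $q\le E$.

Since $|H_n|\le G_0$, we have $|Z(\varphi)-Z(\varphi^0)|\le2G_0^2q$. The two arguments of $Z$ then differ by at most $\arcsin(2G_0^2E/c)\le\pi G_0^2E/c$. Together with (13), this proves (a).

For (b), the bound $|\dot\varphi_n|\le KG_0$ gives $|\dot Z|\le2KG_0^3$. Thus $\arg Z$ changes at a rate of at most $2KG_0^3/c$, and (13) completes the proof. ∎

Both bounds can be made small within the region of Theorem 1.

Increasing $Q$ at fixed $\chi a$ and $\mu/a$ leaves $\beta,\varepsilon,\omega$ and $v$ unchanged, while $a\to0$. By (a), any chimera of the immobile ring is then reproduced with any desired accuracy over any prescribed finite time, and translated with velocity $v$.

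For any $Q$, including $Q=1$, replacing $(\mu,\lambda)$ by $(\mu/\sigma^2,\lambda/\sigma)$ leaves $\beta,\varepsilon,\omega$ unchanged and multiplies all levels by $\sigma$. For large $\sigma$, the slip in (b) is an arbitrarily small fraction of the level spacing. The chimera velocity is then quantized for as long as the pattern keeps its contrast.

## 6. Conclusions

We have proved that kink pairs quantize transport in the damped dc-driven FK ring. For every even $N\ge4$, one open set of parameters supports stable motions with every number of pairs from $1$ to $\lfloor N/4\rfloor$. Their velocities obey the law (1) with relative error at most $2\omega$, and the level is selected by displacing individual particles. Inertia makes the central particle of each collision jump twice, which preserves the pair. The collision also averages the timing of the two kinks, which stabilizes the whole pattern.

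Being hyperbolic, these motions survive small smooth changes of the forces. In particular, a nearest-neighbor Lennard–Jones potential with curvature $\chi$ at the spacing $L/N$ differs from the harmonic one, on the strains that occur here, by a relative amount $O(1/Q)$. The levels therefore persist for large $Q$, which confirms one case of an expectation stated in [8]. For $Q\ge2$ the particles keep their order. For $Q=1$, the two particles of a kink share a well and can briefly pass each other.

The results have definite limits. The proof requires $\beta$ near $\beta_c$ and $\gamma$ near $\psi$, with thresholds that depend on $N$ and that we have not evaluated. It does not cover the values $\beta\approx0.07$ and $\gamma/\psi\approx0.37$ simulated in [8], and we do not claim that (1) holds there. Nor do we claim that $N/4$ is the largest possible number of pairs. Finally, Theorem 2 controls the transport of a given chimera, but does not establish its existence or lifetime.
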